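# A short proof of the Hölder stability of the action and pressure in Brenier's model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baradat proved that the optimal action and the pressure gradient in Brenier's variational model of incompressible fluids are Hölder continuous functions of the endpoint coupling. We give an elementary proof of both results. It uses no duality, no elliptic estimates and no regularity theory for the pressure. In dimension $d$, it also improves the exponents from $1/(d+3)$ and $1/(2+2(d+1)(d+2))$ to $2/(d+4)$ and $1/(d+4)$.

## 1. Introduction

### The model

Let $\lambda$ be Lebesgue measure on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, where $d\ge1$. A probability measure $\gamma$ on $\mathbb T^d\times\mathbb T^d$ is *bistochastic* if both its marginals are $\lambda$. We write $\mathrm d_{\rm MK}$ for the quadratic Monge–Kantorovich distance between such measures. It is at most $\sqrt d$.

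A *flow* is a random absolutely continuous path $X=(X_t)_{0\le t\le1}$ in $\mathbb T^d$ with finite action
$$\mathcal A(X)=\frac12\,\mathbb E\int_0^1|\dot X_t|^2\,dt .$$
It is *incompressible* if every $X_t$ has law $\lambda$. It is *admissible for $\gamma$* if, in addition, $(X_0,X_1)$ has law $\gamma$. Let $\mathcal A(\gamma)$ be the infimum of the action over admissible flows. For a vector field $\xi(t,x)$, put
$$F_X(\xi)=\mathbb E\int_0^1\dot X_t\cdot\frac{d}{dt}\big[\xi(t,X_t)\big]\,dt .$$

Brenier [4, 5] showed that optimal flows exist, and that there is a distribution $p_\gamma$, the *pressure*, such that
$$\langle\nabla p_\gamma,\xi\rangle=F_X(\xi) \tag{1}$$
for every optimal flow $X$ and every $\xi\in C_c^\infty((0,1)\times\mathbb T^d;\mathbb R^d)$. These facts define the objects in the theorem. They are all that we take from the theory of the model.

For scalar or vector functions on $[0,1]\times\mathbb T^d$, set
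$$N(\xi)=\sup_t\operatorname{Lip}\xi(t,\cdot)+\Big(\int_0^1\|\partial_t\xi(t,\cdot)\|_\infty^2\,dt\Big)^{1/2}.$$
As in [3], $E_\tau$ is the space of continuous $\xi$ that are absolutely continuous in time, satisfy $N(\xi)<\infty$, and vanish for $t\notin(\tau,1-\tau)$. Formula (1) extends to $E_\tau$; see Section 2.

### The known result

Baradat [3, Theorems 1 and 2] proved that, for bistochastic $\mu,\nu$ with $\delta=\mathrm d_{\rm MK}(\mu,\nu)$ and for $0<\tau<1/4$,
$$|\mathcal A(\nu)-\mathcal A(\mu)|\le M_d\,\delta^{\frac1{d+3}},\qquad
\sup_{\xi\in E_\tau,\ N(\xi)\le1}|\langle\nabla p_\nu-\nabla p_\mu,\xi\rangle|\le M_{d,\tau}\,\delta^{\frac1{2+2(d+1)(d+2)}} .$$
I know of no other proof of these estimates and of no improvement.

His proof deforms an optimal flow for $\mu$ into a compressible flow with endpoint law $\nu$. He then mollifies it, estimates the derivatives of its density, and corrects the density with a quantitative, time-dependent version of the Dacorogna–Moser theorem [8]. Such corrections remain a standard tool in the subject; see for example [7]. For the pressure, he carries out this construction with non-constant prescribed densities. He combines it with Brenier's dual least action inequality [5] and the Ambrosio–Figalli theorem that $p\in L^2_{\rm loc}((0,1);BV)$ [1].

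### What is new

Throughout, $C$ denotes a constant that depends only on $d$ and may change from line to line.

**Theorem.** *Let $\mu,\nu$ be bistochastic, let $\delta=\mathrm d_{\rm MK}(\mu,\nu)$, and let $0<\tau\le1/4$. Then*
$$|\mathcal A(\nu)-\mathcal A(\mu)|\le C\,\delta^{\frac2{d+4}}, \tag{A}$$
$$\sup_{\xi\in E_\tau,\ N(\xi)\le1}|\langle\nabla p_\nu-\nabla p_\mu,\xi\rangle|\le\frac C\tau\,\delta^{\frac1{d+4}} . \tag{P}$$

Both exponents are larger than Baradat's in every dimension. Since $\delta\le\sqrt d$, the theorem implies both of his. For $d=3$, the exponents $1/6$ and $1/42$ become $2/7$ and $1/7$.

The main contribution is the proof. Every competitor is exactly incompressible by construction, so there is no density error to estimate and repair. There are two ideas.

1. **Leave the flow unchanged away from its ends.** The old and new starting points are both uniform, so their joint law is itself bistochastic. They can therefore be joined by a cheap incompressible flow, and so can the final points. This produces an almost optimal flow for $\nu$ that equals an optimal flow for $\mu$ on $[\tau,1-\tau]$.

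2. **Perturb one coordinate at a time.** The Jacobian of $x\mapsto x+sf(x)e$, with $e$ a fixed vector, is affine in $s$. This allows us to perturb two flows in opposite directions so that their compressions cancel exactly when a fair coin chooses between them. The resulting inequality compares the two flows, and it also bounds its own error term.

### Credit for the ingredients

Lemma 1 is a version for generalized flows of Shnirelman's inequality [11], with his exponent $2/(d+4)$. It uses his idea of spreading a particle into a cloud, together with Moser's linear interpolation of densities [9]. We interpolate separately for each pair of endpoints, which makes the velocity explicit. For diffeomorphisms of a cube in dimension $d\geq3$, Schiffer and Zizza [10] obtained the sharp exponent in Shnirelman's inequality by a much longer argument, which we do not use.

Concatenation of flows is standard [2, §3]. The principle behind Lemma 3, that almost optimal flows almost solve the Euler equations with the optimal pressure, goes back to Brenier [5, 6].

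## 2. Preliminaries

Let $X$ be a flow and $\xi$ a smooth vector field. The chain rule and the Cauchy–Schwarz inequality give
$$\mathbb E\int_0^1\Big|\frac d{dt}\big[\xi(t,X_t)\big]\Big|^2dt\le N(\xi)^2\big(1+2\mathcal A(X)\big). \tag{2}$$
Expanding the square in the action therefore gives
$$\mathcal A\big(X+\xi(\cdot,X)\big)\le\mathcal A(X)+F_X(\xi)+N(\xi)^2\big(1+\mathcal A(X)\big). \tag{3}$$

**It suffices to prove (P) for smooth $\xi$.** Given $\xi\in E_\tau$, let $\xi_n$ be its space-time mollifications. For large $n$ they lie in $E_{\tau/2}$. They satisfy $N(\xi_n)\le N(\xi)$ and converge uniformly to $\xi$. By (2), the derivatives $\frac d{dt}[\xi_n(t,X_t)]$ are bounded in $L^2(dt\otimes d\mathbb P)$, so they converge weakly to $\frac d{dt}[\xi(t,X_t)]$. Hence $F_X(\xi_n)\to F_X(\xi)$.

Thus (1) extends to $E_\tau$, with $\langle\nabla p_\gamma,\xi\rangle=\lim_n\langle\nabla p_\gamma,\xi_n\rangle$, and (P) passes to the limit at the cost of a factor $2$. If one instead regards $p_\gamma$ as a locally integrable function and reads the pairing as $-\iint p_\gamma\operatorname{div}\xi$, dominated convergence gives the same limit.

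## 3. Changing the endpoints

**Lemma 1.** *For every bistochastic $\gamma$ and every $0<\varepsilon\le1$, there is an admissible flow for $\gamma$ with action at most*
$$C\varepsilon^2+C\varepsilon^{-d-2}\int\operatorname{dist}(a,b)^2\,d\gamma(a,b).$$
*In particular, taking $\varepsilon=1$ gives $\mathcal A(\gamma)\le C$.*

*Proof.* For $z\in\mathbb T^d$, let $[z]$ be its representative in $[-\frac12,\frac12)^d$. Put $\psi=\varepsilon^2+(1-\varepsilon^2)\phi_\varepsilon$, where $\phi_\varepsilon$ is a standard mollifier of radius $\varepsilon/4$. Then $\psi$ is a smooth probability density on $\mathbb T^d$ with
$$\varepsilon^2\le\psi\le C\varepsilon^{-d},\qquad\int|[z]|^2\psi(z)\,dz\le C\varepsilon^2 .$$

Fix $a,b\in\mathbb T^d$, let $w=[b-a]$, and define
$$\rho_t(x)=(1-t)\psi(x-a)+t\psi(x-b),\qquad m(x)=w\int_0^1\psi(x-a-rw)\,dr .$$
Then $\operatorname{div}m=\psi(\cdot-a)-\psi(\cdot-b)=-\partial_t\rho_t$. So $\rho$ solves the continuity equation with the smooth velocity $m/\rho_t$. Let $W$ solve $\dot W_t=(m/\rho_t)(W_t)$, with $W_0$ drawn from the density $\rho_0$. By the method of characteristics, $W_t$ has density $\rho_t$. Therefore
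$$2\mathcal A(W)=\int_0^1\!\!\int\frac{|m|^2}{\rho_t}\,dx\,dt\le\varepsilon^{-2}\|m\|_\infty\|m\|_1\le C\varepsilon^{-d-2}\operatorname{dist}(a,b)^2 . \tag{4}$$

Now draw $(a,b)$ from $\gamma$, and then draw $W$ as above. Consider the three flows
$$a+t\,[W_0-a],\qquad W_t,\qquad b+(1-t)\,[W_1-b]\qquad(0\le t\le1).$$
The middle one is incompressible, because averaging $\rho_t$ over $(a,b)$ gives $(1-t)+t=1$. Its action is bounded by averaging (4).

Conditionally on $(a,b)$, each of $W_0-a$ and $W_1-b$ has density $\psi$, so each is independent of $(a,b)$. The first and third flows are thus independent translations of uniform points. Hence they are incompressible, and their actions are at most $C\varepsilon^2$.

Running the three flows in succession at triple speed proves the lemma. ∎

**Lemma 2.** *Let $\mu\ne\nu$ be bistochastic, let $0<\tau\le1/4$, and put*
$$\delta=\mathrm d_{\rm MK}(\mu,\nu),\qquad\varepsilon=(\delta^2/d)^{1/(d+4)}\in(0,1].$$
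*If $X$ is optimal for $\mu$, there is an admissible flow $Z$ for $\nu$ such that*
$$Z_t=X_t\quad\text{for }t\in[\tau,1-\tau],\qquad\mathcal A(Z)\le\mathcal A(\mu)+C\varepsilon/\tau .$$

*Proof.* We enlarge the probability space as needed. By disintegrating an optimal plan between $\mu$ and $\nu$, draw a pair $(U_0,U_1)$ of law $\nu$ such that
$$\mathbb E\big[\operatorname{dist}(U_0,X_0)^2+\operatorname{dist}(X_1,U_1)^2\big]=\delta^2=d\,\varepsilon^{d+4}.$$
The laws of $(U_0,X_0)$ and $(X_1,U_1)$ are bistochastic. By Lemma 1, they have admissible flows $B^0$ and $B^1$ of action at most $C\varepsilon^2$. Draw each of these flows from its conditional law given its endpoints, so that $B^0$ goes from $U_0$ to $X_0$ and $B^1$ goes from $X_1$ to $U_1$.

Let $h=\tau\varepsilon/2$. Define $Z$ by running $B^0$ during $[0,h]$, then $X$ during $[h,1-h]$, then $B^1$ during $[1-h,1]$. To fit $X$ into its interval, leave it unchanged on $[\tau,1-\tau]$ and speed up its two end pieces by the factor $\tau/(\tau-h)\le1+\varepsilon$.

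All these time changes are deterministic, so $Z$ is incompressible. Its endpoints are $(U_0,U_1)$. Finally, since $\mathcal A(\mu)\le C$,
$$\mathcal A(Z)\le(1+\varepsilon)\mathcal A(\mu)+\frac{\mathcal A(B^0)+\mathcal A(B^1)}h\le\mathcal A(\mu)+\frac{C\varepsilon}\tau .\qquad∎$$

## 4. Almost optimal flows have almost the same pressure

**Lemma 3.** *Let $Y$ be optimal for $\nu$, let $Z$ be admissible for $\nu$, and put $\kappa=\mathcal A(Z)-\mathcal A(\nu)$. For $0<s,\tau\le1/4$ and every smooth $\xi\in E_\tau$ with $N(\xi)\le1$,*
$$|F_Y(\xi)-F_Z(\xi)|\le C\Big(\frac\kappa s+\frac s\tau\Big).$$

*Proof.* Fix a coordinate vector $e$. Write $\partial=e\cdot\nabla$, and abbreviate $F_X(ge)$ to $F_X(g)$ for scalar $g$. By splitting $\xi$ into components and changing signs, it suffices to bound $F_Y(f)-F_Z(f)$ from above for smooth scalar $f\in E_\tau$ with $N(f)\le1$.

In Steps 1 and 2 we allow, more generally, any smooth $f$ that vanishes at $t=0,1$ and satisfies $N(f)\le1$. Integrating in time shows that $|f|\le1$.

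**Step 1: two maps whose compressions cancel.** For each $t$ and each $0\le r\le1/2$, define
$$T_r(x)=x+rf(t,x)e .$$
We suppress the dependence on $t$. Since $\operatorname{Lip}(rf)\le1/2$, the map $T_r$ is a diffeomorphism of $\mathbb T^d$. Its Jacobian is $1+r\,\partial f\ge1/2$.

Let $S=T_s\circ T_{2s}^{-1}$. For every continuous $\varphi$, two changes of variables give
$$\int\varphi\circ T_s+\int\varphi\circ S=\int(\varphi\circ T_s)\,(2+2s\,\partial f)=2\int\varphi . \tag{5}$$

We next compute the displacement of $S$. The function $u_r=f\circ T_r^{-1}$ is smooth in $(r,t,y)$, and $T_r^{-1}(y)=y-ru_r(t,y)e$. Hence
$$S(y)=y-s\,u_{2s}(t,y)\,e,\qquad u_r(t,y)=f\big(t,\,y-ru_r(t,y)e\big).$$
Differentiating the second identity gives
$$(\partial_tu_r,\nabla u_r)=\frac{(\partial_tf,\nabla f)}{1+r\,\partial f}\circ T_r^{-1},\qquad\frac{d}{dr}u_r=-u_r\,\partial u_r .$$
The first formula shows that $N(u_r)\le2$. The second is Burgers' equation, and integrating it from $u_0=f$ gives
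$$u_{2s}=f-s\,\partial q_s,\qquad\text{where}\quad q_s=\frac1{2s}\int_0^{2s}u_r^2\,dr . \tag{6}$$
Since $|u_r|\le1$, we have $0\le q_s\le1$ and $N(q_s)\le4$. Moreover, $q_s$ vanishes at every time at which $f$ vanishes identically, and $q_s\to f^2$ in $C^2$ as $s\to0$.

**Step 2: toss a coin.** Toss an independent fair coin, and follow either $T_s(Z_t)$ or $S(Y_t)$ according to the outcome. By (5), the resulting flow is incompressible. Both maps are the identity at $t=0,1$, so this flow is admissible for $\nu$. By (3) and $\mathcal A(\nu)\le C$,
$$\begin{aligned}
2\mathcal A(\nu)&\le\mathcal A(T_s(Z))+\mathcal A(S(Y))\\
&\le2\mathcal A(\nu)+\kappa+sF_Z(f)-sF_Y(u_{2s})+s^2(C+\kappa).
\end{aligned}$$
Substituting (6) and dividing by $s$, we obtain
$$F_Y(f)-F_Z(f)\le\frac{2\kappa}s+s\,\big(C+F_Y(\partial q_s)\big). \tag{7}$$

**Step 3: inequality (7) bounds its own last term.** Apply (7) with $Z=Y$, so that $\kappa=0$ and the left side vanishes. This gives $-F_Y(\partial q_s)\le C$. Letting $s\to0$ gives $-F_Y(\partial(f^2))\le C$. By homogeneity,
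$$-F_Y\big(\partial(g^2)\big)\le C\,N(g)^2\quad\text{for every smooth }g\text{ vanishing at }t=0,1. \tag{8}$$

Now return to the given $Z$ and $s$, and assume $f\in E_\tau$. Choose a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=\chi(1)=0$, with $\chi=1$ on $[\tau,1-\tau]$, and with $|\chi'|\le2/\tau$. Set
$$g=\chi(t)\sqrt{2-q_s}.$$
Because $0\le q_s\le1$, this function is smooth, and
$$N(g)\le\tfrac12N(q_s)+\sqrt2\,\|\chi'\|_{L^2}\le2+4/\sqrt\tau .$$
Since $q_s$ vanishes wherever $\chi\ne1$, we have $g^2=2\chi(t)^2-q_s$. Thus $\partial(g^2)=-\partial q_s$, and (8) gives
$$F_Y(\partial q_s)\le C/\tau .$$
Inserting this in (7) proves the lemma. ∎

## 5. Proof of the theorem

We may assume $\mu\ne\nu$. Let $\varepsilon=(\delta^2/d)^{1/(d+4)}$.

Lemma 2 with $\tau=1/4$ gives $\mathcal A(\nu)\le\mathcal A(\mu)+C\varepsilon$. Exchanging $\mu$ and $\nu$ proves (A).

For (P), let $X$ be optimal for $\mu$, let $Y$ be optimal for $\nu$, and let $Z$ be the flow of Lemma 2 for the given $\tau$. By that lemma and (A),
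$$\kappa=\mathcal A(Z)-\mathcal A(\nu)\le C\varepsilon/\tau .$$
Let $\xi\in E_\tau$ be smooth with $N(\xi)\le1$. Since $Z=X$ on $[\tau,1-\tau]$, formula (1) gives
$$F_Z(\xi)=F_X(\xi)=\langle\nabla p_\mu,\xi\rangle,\qquad F_Y(\xi)=\langle\nabla p_\nu,\xi\rangle .$$
Lemma 3 with $s=\sqrt\varepsilon/4$ now yields
$$|\langle\nabla p_\nu-\nabla p_\mu,\xi\rangle|\le\frac{C\sqrt\varepsilon}\tau\le\frac C\tau\,\delta^{1/(d+4)} .$$
By Section 2, this proves (P) for all $\xi\in E_\tau$ with $N(\xi)\le1$. ∎
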